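# The algebra of fuzzy spacetime points in linearized and full GR

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the null-surface formulation of general relativity, lightcone cuts and spacetime points are functionals of the gravitational field and need not commute. Their algebra has been known in closed form only in the linearized theory, and only for timelike separation. We first obtain the linearized commutators at every separation. For spacelike separation the answer is the difference of the Green's functions of two clamped plates on the sphere of null directions. We then pass to full vacuum GR. At any point whose future lightcone is regular out to null infinity, we prove that the Peierls bracket of two cuts has a short-distance limit. The limit is given by the same formula, evaluated with the exact metric and the exact cut function, with no expansion in the strength of the radiation. In this limit the four coordinates of one point Poisson commute, while those of two distinct points do not.

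## 1. Introduction

If gravity is quantized, then so is every geometrical prescription for locating an event. Frittelli, Kozameh, Newman, Rovelli and Tate [1] made this concrete by combining the null-surface formulation of general relativity (GR) [3] with asymptotic quantization [4]. They located a point by the light it sends to null infinity, so that its coordinates became operators. Two questions arise: 1. Do the coordinates of a single point commute with one another? 2. What is the commutator of two different points?

Their sequel [2] took up both questions in the linearized theory. It showed that the commutators vanish for a single point, and it evaluated the commutator of two cuts for timelike separation. The spacelike calculation was left unfinished, and we have not found it completed since. Later work in this formulation has treated the radiative phase space [5], a symmetry-reduced model [6] and perturbative scattering [7].

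Related observables have been studied perturbatively. They include dressed fields [8, 9], harmonic coordinates [10] and time delays [11, 12]. Exact brackets are known for data given on null hypersurfaces [13]. To our knowledge none of these works gives the bracket of two cuts, or of two points, in a general radiating spacetime.

We complete the linear theory and then answer both questions, at short distance, for the Poisson algebra of the full theory. Let $Z(p,\zeta)$ be the cut of the point $p$. When $p'$ approaches $p$ from the future, the result reads

$$\{Z(p,\zeta),Z(p',\zeta')\}\longrightarrow 2G\,w\ln w,\qquad w=g^{ab}Z_{,a}(p,\zeta)\,Z_{,b}(p,\zeta'),$$

after the smearing specified below. There is an equally explicit formula for spacelike approach. The scaling alone does not give this result, because a cut depends on the field along an entire lightcone, however close the two points are. Most of the work lies in showing that the distant part of the cone does not contribute.

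Sec. 2 defines the observables and their brackets. Sec. 3 uses Maxwell theory to introduce an identity on the sphere, which Sec. 4 applies to linearized GR. Sec. 5 treats the full theory, and Sec. 6 discusses the results and their limits.

## 2. Null-Surface Observables of GR

Let $(M,g)$ be a globally hyperbolic vacuum spacetime, of signature $(+,-,-,-)$, with a smooth future null infinity $\mathcal I^+$ and Bondi coordinates $(u,\zeta)$. We normalize $\eth$ so that $\eth\bar\eth$ is the Laplacian of the unit sphere, whose area element is $dS$. We write $\ell^a=(1,\mathbf n(\zeta))$, with $\mathbf n$ the unit vector labelled by $\zeta$.

### 2.1 Lightcone cuts

Call $p$ *regular* if the following holds for every $q$ near $p$. The future null geodesics from $q$ form the boundary $N_q$ of the future of $q$, have no conjugate points up to and including $\mathcal I^+$, and meet $\mathcal I^+$ in a smooth cut $u=Z(q,\zeta)$. This is the usual setting of the null-surface formulation. It holds, for example, in the central region of the radiating spacetimes near Minkowski space constructed in [14]. We assume regularity, but no smallness.

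The null vector $k^a=g^{ab}Z_{,b}$ is the affinely parametrized tangent of the ray from $q$ to the generator $\zeta$. In Minkowski space $Z=x\cdot\ell$ and $k=\ell$. Varying $g^{ab}Z_{,a}Z_{,b}=0$ with $\delta g_{ab}=h_{ab}$, and holding the coordinates of $\mathcal I^+$ fixed, gives

$$\delta Z(q,\zeta)=-\frac12\int_0^\infty h_{ab}k^ak^b\,d\lambda . \tag{1}$$

A gauge transformation with generator $\chi^a$ that is trivial at $\mathcal I^+$ changes $Z$ by $k\cdot\chi(q)$. Hence $\int f\,\delta Z\,dS$ is gauge invariant when

$$\int f(q,\zeta)\,k_a(q,\zeta)\,dS=0. \tag{2}$$

We call a smooth real weight $f$ satisfying (2) *balanced*. In Minkowski space this means that $f$ has no $l=0,1$ harmonics.

### 2.2 Spacetime points

As in [2], label a point by the $l=0,1$ part of its cut, $X^a=\int e^a(\zeta)Z\,dS$. If these four averages fail to be coordinates near $p$, any four that are coordinates will serve. The function $Z(X,\zeta)$ is diffeomorphism invariant. The variation of $\int fZ\,dS$ at fixed $X$ equals the variation at fixed $q$ computed with the weight

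$$\tilde f=f-e^a\int f\,\frac{\partial Z}{\partial X^a}\,dS, \tag{3}$$

and $\tilde f$ is balanced.

The spacetime point observables $x^a(\theta,\zeta)$ of [1] are obtained by solving

$$\theta^i=(Z,\eth Z,\bar\eth Z,\eth\bar\eth Z)(X,\zeta)$$

for $X^a$. Thus $\delta x^a=-(\partial X^a/\partial\theta^i)\,\delta\theta^i$.

Fix $q$, and give the labels $\theta^i$ the values that they have at $q$ in the spacetime under study. Average $x^a$ over the observers $\zeta$ with a smooth weight $\nu(\zeta)$. Integrating by parts in $\zeta$ and applying (3), we get

$$\delta\int\nu\,x^a\,dS=\int\tilde f^{\,a}\,\delta Z(q,\zeta)\,dS . \tag{4}$$

Here $\tilde f^{\,a}$ is balanced. It is obtained from $\nu$ by a nonzero differential operator and a correction of finite rank, so it does not vanish for all $\nu$.

> *The brackets of the cuts and of the spacetime points are all determined by those of the balanced averages of $Z$.*

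### 2.3 Brackets

In the linear theory we use the commutation relations of the data on $\mathcal I^+$, as in [1]. In the full theory we use the covariant Poisson bracket of Peierls [15],

$$\{O,O'\}=D_OO'-D_{O'}O. \tag{5}$$

Here $D_OO'$ is the retarded first-order change of $O'$ when $O$ is added to the action.

For our observables, (1) gives $\delta O=-\frac12\int T^{ab}h_{ab}\,dV$. The tensor $T^{ab}$ is the stress tensor of massless particles, of either sign of energy, leaving the points $q$. It is traceless, and it is conserved because of (2). We take the retarded solution of

$$\Box h_{ab}+2R_{acbd}h^{cd}=-16\pi G\,T_{ab}. \tag{6}$$

For smooth $T$ supported in the future of a compact set, this solution exists and is smooth and unique [16]. Its trace and divergence obey homogeneous wave equations and vanish in the past, so they vanish everywhere. It therefore solves the linearized Einstein equations with source $T$. We then define

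$$D_OO'=-\frac12\int T'^{ab}h_{ab}\,dV. \tag{7}$$

The convergence of (7) at $\mathcal I^+$ is part of what we prove. Since $h$ is retarded, the cuts are being measured in the Bondi frame fixed at early retarded times.

## 3. Vacuum Electrodynamics

The Maxwell field is a convenient model, and its commutators are treated in an appendix of [2]. We use a method that works for spin $s=1$ and $s=2$ at once.

Let $A(u,\zeta)$ be data of spin weight $s$, and put $A_R=A(x\cdot\ell,\zeta)$. The real potential $F(x,\zeta)$ and the commutation relations are given by [1]

$$\eth^s\bar\eth^sF=\eth^s\bar A_R+\bar\eth^sA_R,\qquad [\hat A(u,\zeta),\hat{\bar A}(u',\zeta')]=-\tfrac{i\kappa}{2}\,\mathrm{sgn}(u-u')\,\delta^2(\zeta-\zeta'). \tag{8}$$

The constant $\kappa$ depends on the units.

Put $\mathcal L=(-1)^s\eth^s\bar\eth^s$. A smooth real weight without harmonics $l<s$ can be written $f=\mathcal L\Phi$. Then

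$$F_f(x)\equiv\int fF\,dS=\int(\eth^s\Phi\,\bar A_R+\bar\eth^s\Phi\,A_R)\,dS .$$

With $y=x'-x$ and $D_\pm=\{\zeta:\pm y\cdot\ell>0\}$, it follows that

$$[\hat F_f(x),\hat F_{f'}(x')]=i\kappa\,(E_+-E_-)(\Phi,\Phi'),\qquad E_\pm(\Phi,\Phi')=\mathrm{Re}\int_{D_\pm}\eth^s\Phi\,\bar\eth^s\Phi'\,dS. \tag{9}$$

For spacelike $y$, the sets $D_\pm$ are two discs with a common boundary circle. Let $\mathcal G_\pm$ be the Green's function of $\mathcal L$ on $D_\pm$ whose derivatives of order less than $s$ vanish on the circle. Extend it by zero, and write

$$\Phi=\Phi_++\Phi_-+\Psi,\qquad \Phi_\pm=\mathcal G_\pm f .$$

Then $\Psi$ is $C^{s-1}$ on the sphere, is smooth on each closed disc, and satisfies $\mathcal L\Psi=0$ in each open disc. Integration by parts gives $E_\pm(\Phi_\pm,\Psi')=0$, and hence

$$E_\pm(\Phi,\Phi')=\int f\,\mathcal G_\pm f'\,dS+E_\pm(\Psi,\Psi'). \tag{10}$$

We claim that the last term is the same for both discs. (For $s=1$ this is a classical property of the circle [17].) By polarization it suffices to take $\Psi'=\Psi$.

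Put $P=\frac12(1+\zeta\bar\zeta)$ and $\psi=P^{s-1}\Psi$. Then

$$|\eth^s\Psi|^2dS=4^s|\partial_\zeta^s\psi|^2\,d^2\zeta .$$

This expression is invariant under Möbius maps when $\psi$ transforms with the factor $|c\zeta+d|^{2s-2}$. So we may take the circle to be $|\zeta|=1$.

Expand $\psi$ in azimuthal modes $\psi_m$, with $\psi_{-m}=\bar\psi_m$. For $m\ge0$ the regular solutions of $\partial_\zeta^s\partial_{\bar\zeta}^s\psi_m=0$ are

$$\psi_m=\zeta^m\,p_1(|\zeta|^2)\ \ \text{inside},\qquad \psi_m=\bar\zeta^{-m}|\zeta|^{2s-2}\,p_2(|\zeta|^{-2})\ \ \text{outside},$$

where $p_1,p_2$ are polynomials of degree less than $s$. Thus $\partial_{\bar\zeta}^s\psi_m=0$ inside and $\partial_\zeta^s\psi_m=0$ outside. The real mode $m=0$ contributes to neither disc. The contributions of the inner and outer discs are therefore, respectively,

$$\sum_{m>0}\int_{S^2}|\eth^s\Psi_m|^2dS\qquad\text{and}\qquad\sum_{m>0}\int_{S^2}|\bar\eth^s\Psi_m|^2dS .$$

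They agree term by term, because $\Psi_m$ lies in the Sobolev space $H^s(S^2)$ and $\bar\eth^s\eth^s=\eth^s\bar\eth^s$ on scalars. This proves the claim.

> **I.** *For spacelike separation, the commutator (9) equals $i\kappa\int f\,(\mathcal G_+-\mathcal G_-)f'\,dS$.*

To write the Green's functions covariantly, let $S^a{}_b=\delta^a_b-2y^ay_b/y^2$ be the reflection along $y$, and put

$$\alpha=y\cdot\ell,\qquad\alpha'=y\cdot\ell',\qquad w=\ell\cdot\ell',\qquad w_*=\ell\cdot S\ell'=w-\frac{2\alpha\alpha'}{y^2}. \tag{11}$$

When the circle is $|\zeta|=1$, we have $w=|\zeta-\zeta'|^2/2PP'$ and $w_*=|1-\zeta\bar\zeta'|^2/2PP'$. For Maxwell theory the method of images then gives $\mathcal G_\pm=\frac1{4\pi}\ln(w_*/w)$ on $D_\pm\times D_\pm$.

## 4. Linearized GR: The commutators

Linearized GR is the case $s=2$ of (8) [1]. The data are the Bondi shear, and $F$ is the correction $Z_1$ in $Z=x\cdot\ell+Z_1$, taken without $l=0,1$ harmonics. In our conventions $\kappa=16\pi G\hbar$.

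### 4.1 Fuzzy lightcone cuts

For $s=2$, $\mathcal G_\pm$ is the Green's function of a clamped plate. On the flat unit disc it is given by Boggio's formula [18],

$$\frac1{16\pi}\Big[\,|\zeta-\zeta'|^2\ln\frac{|\zeta-\zeta'|^2}{|1-\zeta\bar\zeta'|^2}+(1-|\zeta|^2)(1-|\zeta'|^2)\Big].$$

Dividing by $PP'$ gives $\mathcal G_\pm=\frac1{8\pi}[w\ln(w/w_*)+w_*-w]$ on $D_\pm\times D_\pm$.

For timelike or null $y$, one of $D_\pm$ fills the sphere, up to a point. There the Green's function of $\mathcal L$ on the harmonics $l\geq2$ is $\frac1{8\pi}w\ln w$. Define

$$K_y(\ell,\ell')=\begin{cases}\mathrm{sgn}(y^0)\;w\ln w, & y^2\ge0,\ y\neq0,\\[4pt] \frac12(\mathrm{sgn}\,\alpha+\mathrm{sgn}\,\alpha')\Big[w\ln\dfrac{w}{w_*}+w_*-w\Big], & y^2<0,\end{cases} \tag{12}$$

and let $\Pi$ be the projection on $l=0,1$. Result I then gives:

> **II.** *For all $x'\ne x$,*
> $$[\hat Z(x,\zeta),\hat Z(x',\zeta')]=2iG\hbar\,(1-\Pi)(1-\Pi')\,K_{x'-x}(\ell,\ell'). \tag{13}$$

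The timelike case is Eq. (19) of [2], up to normalization. Its kernel $w\ln w$ is also familiar from soft-graviton factors [19].

The projections drop out against balanced weights, and they are in any case elementary. On the cap $\vartheta<\vartheta_0$ put $b=1+\cos\vartheta_0$ and $\tau=(1+\cos\vartheta)/b$. Applying $\mathcal L$ and checking the double zero at $\tau=1$ shows that

$$\mathcal G\,1=\tfrac12(\tau-1-\ln\tau),\qquad \mathcal G\cos\vartheta=\tfrac16\big[b(\tau\ln\tau-\tau+1)+\tau-1-\ln\tau\big],$$

$$\mathcal G(\sin\vartheta\,e^{i\varphi})=\tfrac16\sin\vartheta\,e^{i\varphi}\,(\ln\tau+\tau^{-1}-1).$$

The commutator is nondegenerate. Suppose that $f$ is balanced and that $\hat Z_f(x)$ commutes with the whole cut of $x'$. Then $K_yf$ has only $l=0,1$ harmonics. Applying $\mathcal L$ on each of $D_\pm$ gives $f=0$. So no nonzero balanced average of one cut commutes with the cut of any other point.

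### 4.2 Fuzzy spacetime points

To first order $\hat x_a=x_a-\mathcal D_a\hat Z_1$. Here $\mathcal D_aF$ is the Minkowski point whose cut has the same value, gradient and Laplacian as $F$ at $\zeta$. If $F$ is extended off the null cone as a function of $\ell$ homogeneous of degree one, then

$$\mathcal D_a=\frac{\partial}{\partial\ell^a}-\frac12\,\ell_a\Box_\ell . \tag{14}$$

This is the Thomas operator of conformal geometry [20]. To verify (14), note three facts.

- It annihilates multiples of $\ell^2$ on the cone, so the extension is immaterial.
- It sends $x\cdot\ell$ to $x_a$.
- It sends a function vanishing to first order at $\zeta$ to $\frac12\ell_a\eth\bar\eth F$.

The commutator $[\hat x_a,\hat x'_b]$ is $\mathcal D_a\mathcal D'_b$ applied to (13). The terms containing $\Pi$ or $\Pi'$ become independent of $\zeta$ or of $\zeta'$. They cancel from the difference between the coordinates that two observers assign to a point. We compute the remaining part for $\zeta\ne\zeta'$, with both off the circle.

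Let $\ell^*=S\ell$. The first derivative is

$$\mathcal D_a\Big[w\ln\frac w{w_*}+w_*-w\Big]=\ell'_a\ln\frac w{w_*}+\ell'^*_a\Big(1-\frac w{w_*}\Big)+\frac{\ell'\cdot\ell'^*}{w_*}\,\ell_a .$$

Applying $\mathcal D'_b$, and using $S^a{}_a=2$, gives

$$\begin{aligned}M_{ab}={}&\eta_{ab}\ln\frac w{w_*}+S_{ab}\Big(1-\frac w{w_*}\Big)+\frac{\ell'_a\ell_b-\ell_a\ell'_b}{w}\\&+\frac{2\ell_a\ell'^*_b+2\ell^*_a\ell'_b-2\ell_a\ell'_b-\ell'_a\ell^*_b-\ell'^*_a\ell_b}{w_*}\\&+\frac{w(\ell'^*_a\ell^*_b+\ell_a\ell'_b)-(\ell'\cdot\ell'^*)\,\ell_a\ell^*_b-(\ell\cdot\ell^*)\,\ell'^*_a\ell'_b}{w_*^2}.\end{aligned} \tag{15}$$

The timelike case is treated in the same way.

> **III.** *Up to terms independent of one of the two observers, $[\hat x_a,\hat x'_b]$ equals*
> $$iG\hbar\,(\mathrm{sgn}\,\alpha+\mathrm{sgn}\,\alpha')\,M_{ab}$$
> *for spacelike separation, and*
> $$2iG\hbar\,\mathrm{sgn}(y^0)\Big[\eta_{ab}\ln w+\frac{\ell'_a\ell_b-\ell_a\ell'_b}{w}\Big]$$
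> *for timelike separation.*

When $\alpha\neq0$, both expressions diverge as the inverse of the angle between the observers. The commutator of two points seen from one sharp value of $\zeta$, which is the setting of [1], therefore does not exist. This is why we averaged over observers in (4).

## 5. Full GR: The brackets at short distance

Let $p$ be regular, and let $f,f'$ be balanced weights defined near $p$. Let $\phi,\phi'$ be smooth functions of compact support on $T_pM$. After rescaling we may assume that their supports lie in $|v^0|+|\mathbf v|<1$ in an orthonormal frame $e_\mu$. Put

$$O_\epsilon=\int d^4v\,\phi(v)\int f(q,\zeta)\,Z(q,\zeta)\,dS,\qquad q=\exp_p(\epsilon v), \tag{16}$$

and define $O'_\epsilon$ likewise. We compute the limit of $\{O_\epsilon,O'_\epsilon\}$ as $\epsilon\to0$. Throughout, $C$ and $c$ denote positive constants independent of $\epsilon$.

### 5.1 Rays in the tangent space

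We first evaluate (7) in flat space. Take a ray from $x$ with tangent $k$, and a ray from $x'=x+y$ with tangent $k'$. Cut the second off at a parameter value $\Lambda$ that does not depend on $k$. We use the notation (11) with $k,k'$ in place of $\ell,\ell'$.

The first ray contributes

$$h_{ab}(z)=-8G\,k_ak_b\int_0^\infty\delta_+\big((z-x-\lambda k)^2\big)\,d\lambda$$

to the solution of (6), where $\delta_+$ is supported on the future cone. By (1), its effect on the second ray is

$$D=2Gw^2\int\frac{d\lambda'}{\alpha+\lambda'w}. \tag{17}$$

The integral runs over those $\lambda'\in[0,\Lambda]$ for which $y+\lambda'k'$ is future timelike. By (2), we may discard any term that is linear in $k$ or linear in $k'$. There are three cases.

- For past timelike $y$, $D=0$.
- For future timelike $y$, $D=2Gw\,[\ln(w+\alpha/\Lambda)+\ln\Lambda-\ln\alpha]$. The last two terms are discarded, and the first tends to $2Gw\ln w$.
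- For spacelike $y$, the range is empty unless $\alpha'>0$ and $\Lambda>\lambda_0\equiv-y^2/2\alpha'$. In that case it is $(\lambda_0,\Lambda]$, and $\alpha+\lambda_0w=\lambda_0w_*$. Hence
$$D=2Gw\Big[\ln\frac{w+\alpha/\Lambda}{w_*}+\ln\frac\Lambda{\lambda_0}\Big].$$
The second term is discarded, and the limit is $2G\,\Theta(\alpha')\,w\ln(w/w_*)$, with $\Theta$ the unit step.

These limits may be taken under the integrals over directions and over $y$. In the timelike case the retained term is bounded. In the spacelike case $w+\alpha/\Lambda$ lies between $w$ and $w_*$, so the retained term is dominated by $2Gw|\ln(w/w_*)|$. That function has only logarithmic singularities, at $w_*=0$ and $y^2=0$.

Now antisymmetrize as in (5). For spacelike $y$ we obtain $2G[\Theta(\alpha')-\Theta(-\alpha)]\,w\ln(w/w_*)$. The prefactor in square brackets equals $\frac12(\mathrm{sgn}\,\alpha+\mathrm{sgn}\,\alpha')$. Its product with $w_*-w=-2\alpha\alpha'/y^2$ is the sum of a term linear in $k$ and a term linear in $k'$, so that product may be added freely.

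Thus the flat Peierls bracket has kernel $2GK_y$ in every case. This agrees with (13), including the coefficient, and was obtained without using the data on $\mathcal I^+$.

### 5.2 A thin shell around the lightcone

Return to the curved spacetime. Let $p_\pm=\exp_p(\pm2\epsilon e_0)$, and let

$$W=J^+(p_-)\setminus I^+(p_+).$$

For small $\epsilon$, all the cones $N_q$ occurring in $O_\epsilon$ and $O'_\epsilon$ lie in $W$. The solution $h$ of (6) vanishes on and before $N_{p_-}$.

Near $\mathcal I^+$ choose Bondi–Sachs coordinates $(u,r,\zeta)$ in which $N_p$ is $u=0$. By regularity, $|u|\le C\epsilon$ on this part of $W$. In the Cartesian coordinates $(u+r,\,r\mathbf n)$, the Bondi–Sachs expansion [21] reads

$$g_{\mu\nu}=\eta_{\mu\nu}+\frac{H_{\mu\nu}(u,\zeta)}{r}+O(r^{-2}),\qquad H_{\mu\nu}\ell^\nu=0,\qquad\eta^{\mu\nu}H_{\mu\nu}=0. \tag{18}$$

The remainder is $r^{-2}$ times a smooth function of $(u,1/r,\zeta)$.

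Choose a time function $t$ near $N_p$ that equals the normal coordinate time near $p$ and equals $u+r$ for large $r$. One is obtained by interpolating monotonically along the generators and extending off $N_p$ with a sufficiently large transverse derivative.

Let $\Sigma_t$ be the slice of $W$ at time $t$, and put $\rho=t+3\epsilon\geq\epsilon$. We measure tensors by their components in a smooth frame, which is the Cartesian frame for large $r$. The slice has thickness $O(\epsilon)$, and $h$ vanishes on its outer boundary. Therefore

$$\mathrm{vol}\,\Sigma_t\le C\epsilon\rho^2,\qquad\|h\|_{L^2(\Sigma_t)}\le C\epsilon\,\|\partial h\|_{L^2(\Sigma_t)}. \tag{19}$$

The source of $O_\epsilon$ is smooth and satisfies

$$|T|\le\frac{C}{\epsilon\rho^2}. \tag{20}$$

To see this, consider first the region $t\le L\epsilon$, for any fixed $L$. There the rays with a given $\zeta$ are the integral curves of the smooth field $k^a(\cdot,\zeta)$. So $T$ is an integral, over $\zeta$ and $\lambda$, of a smooth density transported by this flow. In normal coordinates divided by $\epsilon$, the tensor $\epsilon^3T$ converges to its flat counterpart with all derivatives. This gives (20) near $p$.

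Farther out, write $f\,dS=\mu\,dA$ on $N_q$, where $dA$ is the area element of the cross-sections. Regularity gives $|\mu|\le Ct^{-2}$. As $v^0$ varies at fixed $\mathbf v$, the cones $N_q$ form a foliation with volume element $\epsilon\,(k\cdot\partial_0)_q\,dv^0\,d\lambda\,dA$. The factor $(k\cdot\partial_0)_q$ is bounded above and below. Integrating over $v^0$ first therefore gives (20) in the rest of $W$.

### 5.3 The retarded field in the shell

Let $Q_{ab}$ be the sum of the scalar-field stress tensors of the components of $h$. The flux of $Q_{ab}$, contracted with a future timelike vector, vanishes through $N_{p_-}$ and is nonnegative through $N_{p_+}$.

Let $\mathcal E(t)\simeq\|\partial h\|^2_{L^2(\Sigma_t)}$ be the corresponding energy. On a bounded range of $t$, the ordinary energy inequality and (19) give

$$\dot{\mathcal E}\le C\mathcal E+C\|T\|_{L^2(\Sigma_t)}\,\mathcal E^{1/2}. \tag{21}$$

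For large $t$ we need a better bound. By (18),

$$\partial_\lambda g_{\mu\nu}=r^{-1}\ell_\lambda\,\partial_uH_{\mu\nu}+O(r^{-2}),\qquad \partial^2g=O(r^{-1}).$$

Hence $\Gamma^\lambda_{\mu\nu}=O(r^{-1})$, while $\ell^\mu\Gamma^\lambda_{\mu\nu}=O(r^{-2})$. Let $\partial_\parallel$ denote derivatives tangent to the surfaces $u=$ const. Then (6) is a system of scalar wave equations for the components,

$$\Box_gh=O(r^{-1})\,\partial_\parallel h+O(r^{-2})\,\partial h+O(r^{-1})\,h-16\pi G\,T .$$

Use the current $J^a=e^{-u/\epsilon}Q^{ab}(\partial_t)_b$. The weight is a form of Alinhac's ghost weight [22], and it is bounded above and below on $W$.

Differentiating the weight produces $-\epsilon^{-1}Q(\nabla u,\partial_t)\le-c\,\epsilon^{-1}|\partial_\parallel h|^2$. Differentiating $\partial_t$ produces $\frac12Q^{\mu\nu}\partial_tg_{\mu\nu}$. This is $O(r^{-1}|\partial_\parallel h|^2+r^{-2}|\partial h|^2)$, because $H$ is traceless and transverse. Altogether,

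$$e^{u/\epsilon}\nabla_aJ^a\le-\frac c\epsilon|\partial_\parallel h|^2+C\Big(\frac{|\partial_\parallel h||\partial h|}{r}+\frac{|\partial h|^2}{r^2}+\frac{|h||\partial h|}{r}+|T||\partial h|\Big).$$

The first term in the parentheses is absorbed by the negative term, at the cost of $C\epsilon r^{-2}|\partial h|^2$. For the third we use (19). The energy of this current therefore satisfies

$$\dot{\mathcal E}\le C\Big(\frac1{t^2}+\frac\epsilon t\Big)\mathcal E+C\|T\|_{L^2(\Sigma_t)}\,\mathcal E^{1/2}. \tag{22}$$

By (19) and (20), $\|T\|_{L^2(\Sigma_t)}\le C\epsilon^{-1/2}\rho^{-1}$. Integrating (21) and then (22) gives

$$\mathcal E^{1/2}\le C\epsilon^{-1/2}(1+\rho)^{C\epsilon}\ln(e\rho/\epsilon).$$

The strength of the background radiation enters the exponent only multiplied by $\epsilon$. Take $\epsilon$ so small that the exponent is at most $\frac12$. Then (19) and the Schwarz inequality give

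$$\|h\|_{L^1(\Sigma_t)}\le C\,\epsilon\rho\,(1+\rho)^{1/2}\ln(e\rho/\epsilon). \tag{23}$$

### 5.4 The distant part of the cone

Inserting (23) directly in (7) is not enough. The gauge condition $\nabla_ah^{ab}=0$ supplies the missing factor of $\epsilon/t$.

Fix a cone $N_q$ of $O'_\epsilon$, and write $f'dS=\mu'dA$ on it. For $L\epsilon\le t_1<t_2$, with $L$ large, put

$$I(t_1,t_2)=\int_{N_q\cap\{t_1\le t\le t_2\}}\mu'\,h_{ab}k^ak^b\,d\lambda\,dA .$$

Extend the vector $\xi^a=\mu'k^a$ from $N_q$ to this part of $W$ so that, uniformly in $q$,

$$|\xi|\le Ct^{-2},\qquad|\nabla\xi|\le Ct^{-3}. \tag{24}$$

Such an extension is built in three pieces, joined by a partition of unity.

- Near the vertex, $\xi$ is $R^{-2}$ times a smooth function of the direction and of the normal-coordinate distance $R$ from $q$. Extend it independently of the time coordinate.
- Near $\mathcal I^+$, the Cartesian components of $r^2\xi$ are smooth functions of $(1/r,\zeta)$, by regularity. Extend them independently of $u$.
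- In the compact region between, any smooth extension will do.

Apply the divergence theorem to $h^{ab}\xi_b$ in the region bounded by $N_{p_-}$, $N_q$, $\Sigma_{t_1}$ and $\Sigma_{t_2}$. The flux through $N_{p_-}$ is zero, and the flux through $N_q$ is $I$. The divergence is $h^{ab}\nabla_a\xi_b$. Therefore

$$|I|\le C\Big(\frac{\|h\|_{L^1(\Sigma_{t_1})}}{t_1^2}+\frac{\|h\|_{L^1(\Sigma_{t_2})}}{t_2^2}+\int_{t_1}^{t_2}\frac{\|h\|_{L^1(\Sigma_t)}}{t^3}\,dt\Big).$$

Insert (23) and put $t=\epsilon s$. The boundary terms are at most $Cs^{-1/2}\ln s$, and the integral is at most $C\int_L^\infty s^{-3/2}\ln s\,ds$. Hence

$$|I(t_1,t_2)|\le C\,L^{-1/2}\ln L, \tag{25}$$

uniformly in $\epsilon$, $q$, $t_1$ and $t_2$.

By Cauchy's criterion, (7) converges as its upper limit in $t$ tends to infinity. Moreover, the whole region $t\ge L\epsilon$ contributes at most $CL^{-1/2}\ln L$.

It remains to treat $t\le L\epsilon$ for fixed $L$. In normal coordinates divided by $\epsilon$, the metric components converge smoothly to $\eta_{\mu\nu}$ on this compact region, and the rescaled sources converge smoothly. Solutions of linear wave equations depend continuously on their coefficients and sources. So $\epsilon h$ converges uniformly to the flat retarded solution.

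This part of (7) therefore tends to the smeared expression (17), with $k=k(p,\zeta)$, $k'=k(p,\zeta')$ and $\Lambda=(L-v'^0)/k'^0$. Now let $L\to\infty$, using (25) and Sec. 5.1. The same argument applies with $O_\epsilon$ and $O'_\epsilon$ exchanged. We have proved our main result.

> **IV.** *Let $p$ be a regular point of a globally hyperbolic vacuum spacetime with smooth $\mathcal I^+$. For all sufficiently small $\epsilon$ the bracket (5) of the observables (16) exists, and*
> $$\lim_{\epsilon\to0}\{O_\epsilon,O'_\epsilon\}=2G\int d^4v\,d^4v'\,\phi(v)\,\phi'(v')\int dS\,dS'\,f(p,\zeta)\,f'(p,\zeta')\,K_{v'-v}(k,k'). \tag{26}$$
> *Here $k_a=Z_{,a}(p,\zeta)$ and $k'_a=Z_{,a}(p,\zeta')$, the kernel is (12), and all scalar products are taken with the exact metric at $p$.*

The angular integrals in (26) are performed first. By (9), they give a bounded function of $v'-v$.

### 5.5 Fuzzy spacetime points

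By (4), Result IV applies to the coordinates $x^a$, averaged over observers and smeared as in (16).

To describe a single point we use the same profile for all four coordinates, so that $\phi'=\phi$. Since $K_{-y}=-K_y$, the right side of (26) then vanishes, whatever the weights.

To describe two points, take nonnegative profiles of unit integral, with the support of $\phi'$ entirely to the future of that of $\phi$. Take $f'=f$, not identically zero at $p$. Transfer the measure $k^0f\,dS$ to the unit sphere of null directions at $p$. By (2) its density has the form $\mathcal L\Phi$, and (26) becomes

$$16\pi G\int|\eth^2\Phi|^2\,dS>0 . \tag{27}$$

> **V.** *In full GR, at a regular point, the brackets among the four coordinates of one spacetime point vanish when the smearing in spacetime is removed. The brackets between the coordinates of two timelike separated points do not all tend to zero as the points approach each other.*

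For the cuts, the last statement also holds for spacelike approach. This follows from the nondegeneracy shown in Sec. 4.1, using narrow profiles.

## 6. Discussion

We reduced the brackets of cuts and points to those of balanced averages of $Z$. In the linear theory, an identity between two discs on the sphere gave the commutators at every separation. In the full theory, the Peierls bracket is the mutual time delay of two bundles of light rays. An energy estimate in a thin shell, combined with the gauge condition, showed that for nearby points this delay is accumulated near the vertices.

We end with several remarks.

1. Results IV and V concern Poisson brackets. They hold for the nonlinear field equations without any weak-field expansion, but they give only the leading term in $\hbar$ of a commutator. We have not constructed the operators of the full quantum theory, and that problem of [1] remains open.

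2. In the full theory the bracket is defined by (5)–(7). We have shown that at Minkowski space it equals the bracket obtained from the data on $\mathcal I^+$. Proving this equality on a general background would require control of the perturbations near timelike infinity, which we have not attempted.

3. On a curved background we have evaluated only the short-distance limit. At finite separation we expect tail terms that depend on the curvature. Our estimates also exclude cones with caustics.

4. The cut function by itself determines the conformal metric, and the null-surface formulation carries the conformal factor as a separate variable. The algebra determines that factor as well. Multiplying $g^{ab}(p)$ by a positive constant multiplies (27) by the same constant, because the extra term in $w\ln w$ is annihilated by balanced weights. Thus the cuts and their short-distance brackets fix the full metric at every regular point.

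5. The timelike commutator in Result III contains a term $\eta_{ab}\,\mathrm{sgn}(y^0)$, as does the commutator of harmonic coordinates found in [10]. That commutator vanishes at spacelike separation, whereas (13) does not. Nonlocality of this kind is expected for observables tied to infinity [8], and (12) gives its exact form for observables tied there by light rays.

## References

[1] S. Frittelli, C. N. Kozameh, E. T. Newman, C. Rovelli and R. S. Tate, *Fuzzy spacetime from a null-surface version of GR*, gr-qc/9603061.

[2] S. Frittelli, C. N. Kozameh, E. T. Newman, C. Rovelli and R. S. Tate, *On the quantization of the null-surface formulation of GR*, Phys. Rev. D **56** (1997) 889, gr-qc/9612010.

[3] S. Frittelli, C. N. Kozameh and E. T. Newman, J. Math. Phys. **36** (1995) 4984.

[4] A. Ashtekar, *Asymptotic Quantization* (Bibliopolis, Naples, 1987).

[5] A. E. Domínguez, C. N. Kozameh and M. Ludvigsen, Class. Quantum Grav. **14** (1997) 3377.

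[6] A. E. Domínguez and M. H. Tiglio, *Large quantum gravity effects and nonlocal variables*, gr-qc/9905086.

[7] C. Kozameh and G. Depaola, arXiv:2605.06961.

[8] W. Donnelly and S. B. Giddings, *Diffeomorphism-invariant observables and their nonlocal algebra*, arXiv:1507.07921.

[9] C. Cheung, A. Sivaramakrishnan, J. Wilson-Gerow and L. Zhou, *On perturbatively dressed observables*, arXiv:2605.26077.

[10] M. B. Fröb, A. Much and K. Papadopoulos, *Noncommutative geometry from perturbative quantum gravity*, arXiv:2207.03345.

[11] B. Bonga and I. Khavkine, *Quantum astrometric observables II*, arXiv:1307.0256.

[12] T. Fujita and M. Sasaki, *Quantum matter makes lightcones quantum*, arXiv:2606.03671.

[13] M. P. Reisenberger, arXiv:1804.10284; L. Ciambelli, L. Freidel and R. G. Leigh, arXiv:2608.14449.

[14] H. Friedrich, Commun. Math. Phys. **107** (1986) 587.

[15] R. E. Peierls, Proc. R. Soc. Lond. A **214** (1952) 143.

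[16] C. Bär, N. Ginoux and F. Pfäffle, *Wave Equations on Lorentzian Manifolds and Quantization* (EMS, Zürich, 2007).

[17] D. Khavinson, M. Putinar and H. S. Shapiro, Arch. Ration. Mech. Anal. **185** (2007) 143.

[18] T. Boggio, Rend. Circ. Mat. Palermo **20** (1905) 97.

[19] S. Weinberg, Phys. Rev. **140** (1965) B516.

[20] T. N. Bailey, M. G. Eastwood and A. R. Gover, Rocky Mountain J. Math. **24** (1994) 1191.

[21] R. K. Sachs, Proc. R. Soc. Lond. A **270** (1962) 103; L. A. Tamburino and J. H. Winicour, Phys. Rev. **150** (1966) 1039.

[22] S. Alinhac, Invent. Math. **145** (2001) 597.
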